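\documentclass[11pt]{article}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\theoremstyle{definition}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\al}{\alpha}
\newcommand{\La}{\Lambda}
\newcommand{\lra}{\longrightarrow}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Cl}{Cl}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\colim}{colim}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{example}[subsection]{Example}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{cor}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}
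\newtheorem*{mainthm}{Theorem}

\title{Power operations on generalized class functions and vertex-transitive lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section{Introduction}
Power operations in Morava $E$-theory are governed by isogenies of its formal group. Ando \cite{Ando} constructed operations from finite subgroups of the formal group. Strickland \cite{Strickland} identified the target of the additive operations with the functions on the scheme of such subgroups, and Rezk \cite{Rezk} described the algebras that result.

The character theory of Hopkins, Kuhn, and Ravenel \cite{hkr} turns a class in the $E$-theory of a finite group into a function on commuting tuples. Barthel and Stapleton \cite{BS} calculated what the total power operation does to these functions. Their formula extends to all generalized class functions once an isogeny of $(\Q_p/\Z_p)^n$ has been chosen with each finite kernel. The extended operations compose correctly when the chosen isogenies are closed under composition, and they call such a choice a \emph{power section}. They construct power sections at heights one and two and leave their existence at higher heights open. We know of no later progress on this question.

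Here we show that the answer is negative in general. Power sections exist at no prime above height eight, and at each height above two they fail to exist at infinitely many primes. They do exist at heights three and four for infinitely many primes. We also show that no other construction can avoid the problem: every system of power operations on generalized class functions produces a power section.

We now state the results. Fix a prime $p$ and let $\La=\Z_p^h$. After Pontryagin duality, a power section of rank $h$ assigns to each open subgroup $M\subseteq\La$ an endomorphism $u_M$ of $\La$ so that
\[
u_M(\La)=M \qquad\text{and}\qquad u_Mu_N=u_{u_M(N)}.
\]
A \emph{complement} of rank $h$ is a subgroup $\Gamma\subset\GL_h(\Q_p)$ that acts simply transitively on the $\Z_p$-lattices in $\Q_p^h$. Equivalently,
\[
\Gamma\cdot\GL_h(\Z_p)=\GL_h(\Q_p)\qquad\text{and}\qquad\Gamma\cap\GL_h(\Z_p)=1.
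\]

Let $E$ be a Morava $E$-theory of height $n$. For $0\leq t<n$, let $C_t$ be the coefficient ring of the height $t$ character map of \cite{hkr} and \cite{tgcm}, and put
\[
R_t(G)=C_t\otimes_{E^0}E^0(BG).
\]
Thus $R_0(G)$ is the ring of generalized class functions on $G$. A \emph{power structure} on $R_t$ is a family of maps $R_t(G)\to R_t(G\wr\Sigma_m)$ satisfying the axioms of a global power functor, which are listed in Section \ref{sec:rec}. It is an \emph{extension} if the character map $E^0(BG)\to R_t(G)$ commutes with the power operations.

\begin{mainthm}
The following are equivalent:
\begin{enumerate}
\item $R_0$ admits a power structure;
\item $R_0$ admits an extension of the power operations of $E$;
\item there is a power section of rank $n$;
\item there is a complement of rank $n$.
\end{enumerate}
The objects in (2), (3), and (4) are in bijection. For $t>0$, an extension of the power operations to $R_t$ gives a complement of rank $n-t$.
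\end{mainthm}

A complement acts transitively on the vertices of the Bruhat--Tits building of $\PGL_h(\Q_p)$, and we prove that its image in this group is discrete. When $h\geq3$ the image is therefore an arithmetic group of very small covolume. This leads to the main result.

\begin{mainthm}
\leavevmode
\begin{enumerate}
\item For $h\geq9$ there is no power section of rank $h$ at any prime.
\item For each $h\geq3$ there is a set of primes of positive density at which there is no power section of rank $h$.
\item There is a power section of rank $3$ whenever $p\neq3$ and $p\not\equiv-1\pmod{12}$. There is one of rank $4$ whenever $p\equiv1\pmod3$.
\end{enumerate}
\end{mainthm}

So the power operations of $E$ extend to generalized class functions at every prime if and only if $n\leq2$. We do not determine the exact set of primes with a power section in ranks $3$ through $8$. In particular, we do not decide whether that set is empty in ranks $5$ through $8$.

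\paragraph{Attribution} The implication from (3) to (2) in the first theorem is due to Barthel and Stapleton. The passage from a power section to a group follows Garside's treatment of the braid monoid \cite{Garside}. The arithmetic input to the non-existence results is the classification of Mohammadi and Salehi Golsefidy \cite{MSG} and the estimates of Borel and Prasad \cite{BP}. Simply transitive groups in rank three go back to Mumford \cite{Mumford} and to Cartwright, Mantero, Steger, and Zappa \cite{CMSZ}. Our rank three examples at odd primes are versions of the congruence subgroups in \cite{EP} and \cite{BEFMP}.

\section{Power Structures}
We extract a power section from an arbitrary power structure. The method is to evaluate at a transitive tuple, where the transfer terms vanish, and to follow the idempotents.

\subsection{Recollections}\label{sec:rec}
All groups $G$ in this section are finite. A \emph{tuple} in $G$ is a continuous homomorphism $\La\to G$, and $T(G)$ is the finite set of conjugacy classes of tuples.

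A global Green functor $R$ consists of commutative rings $R(G)$, restrictions along all homomorphisms, and transfers along inclusions, with the usual compatibilities. A power structure on $R$ is a family of maps
\[
P_m:R(G)\lra R(G\wr\Sigma_m),\qquad P_0=1,\quad P_1=\mathrm{id},
\]
with the following properties (\cite{Ganter}, and Section 5.1 of \cite{Schwede}):
\begin{enumerate}
\item[(P1)] $P_m$ preserves products and $1$, and commutes with restriction;
\item[(P2)] $P_{i+j}(x)$ restricts to $P_i(x)\times P_j(x)$ on $(G\wr\Sigma_i)\times(G\wr\Sigma_j)$;
\item[(P3)] $P_{ij}(x)$ restricts to $P_i(P_j(x))$ on $(G\wr\Sigma_j)\wr\Sigma_i$;
\item[(P4)] $P_m(x+y)=\sum_{i+j=m}\Tr(P_i(x)\times P_j(y))$.
\end{enumerate}
One may also ask that $P_m$ commute with transfers. Our results hold with or without this axiom: the obstruction does not use it, and the operations of Theorem \ref{thm:BS} satisfy it. The $E_\infty$-structure on $E$ gives a power structure on $E^0(B-)$.

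Let $h=n-t$. The ring $C_t$ is obtained from
\[
\colim_k\ L_{K(t)}E^0\otimes_{E^0}E^0(B\La/p^k)
\]
by inverting the Euler classes of the non-trivial characters of $\La$. It is faithfully flat over $L_{K(t)}E^0$. Write $C_t^0(X)=C_t\otimes_{L_{K(t)}E^0}L_{K(t)}E^0(X)$. By \cite{hkr} for $t=0$ and \cite{tgcm} in general, the character map induces a natural isomorphism
\[
R_t(G)\cong\prod_{\al\in T(G)}C_t^0(BC_G(\im\al)).
\]
Restricting the factor indexed by $\al$ to the base point gives a map to $C_t$. On $E^0(BG)$ this map is restriction along $\al:\La/p^k\to G$, for $k$ large, followed by the canonical map to $C_t$.

For a ring $C$, let $\Cl_h(G,C)$ be the ring of functions $T(G)\to C$, with the transfers of Theorem D of \cite{hkr}. Then $R_0=\Cl_n(-,C_0)$. The ring $C_0$ is a domain, being the rationalization of the union of Drinfeld's rings of level structures.

We call a ring \emph{connected} if it has exactly two idempotents. The functors $R_t$, and the functors $\Cl_h(-,C)$ with $C$ connected, have two properties in common.
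\begin{enumerate}
\item[(R1)] There is a decomposition $R(G)=\prod_{\al\in T(G)}R(G,\al)$ into connected rings. Restriction along $\rho:G\to G'$ is given by ring maps $R(G',\rho\al)\to R(G,\al)$.
\item[(R2)] The $\al$-component of a transfer from $K\subseteq G$ is zero unless $\al$ is conjugate to a tuple in $K$.
\end{enumerate}
For $t>0$ the connectedness of $C_t^0(BG)$ is proved in \cite{Stapleton}. Property (R2) is a case of the transfer formulas of \cite{hkr} and \cite{Stapleton}. It also follows from (R1) by Frobenius reciprocity. We write $x(\al)$ for the $\al$-component of $x$.

A conjugacy class of tuples in $G\wr\Sigma_m$ is an isomorphism class of $\La$-sets $Y$ equipped with a commuting free right action of $G$ that has $m$ orbits. The tuple is \emph{transitive} if $\La$ acts transitively on $Y/G$. The transitive classes are the sets
\[
\Ind_M^\La\beta=\La\times_MG,
\]
where $M\subseteq\La$ is open of index $m$ and $\beta:M\to G$ is taken up to conjugacy. Every class is uniquely a disjoint union of transitive ones.

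Here is the theorem of Barthel and Stapleton, in the dual form that we will use.

\begin{thm}\label{thm:BS} (\cite{BS})
Let $h=n$. Each injective endomorphism $u$ of $\La$ induces a ring endomorphism $u_*$ of $C_0$, and $(uv)_*=u_*v_*$. Choose an endomorphism $u_M$ with image $M$ for each open subgroup $M$, and define operations on $R_0$ by
\[
P^u_m(f)\Big(\coprod_i\Ind_{M_i}^\La\beta_i\Big)=\prod_i(u_{M_i})_*f(\beta_iu_{M_i}).
\]
The character map carries the power operations of $E$ to the operations $P^u_m$. If $u$ is a power section, then the $P_m^u$ form a power structure.
\end{thm}

The operations $P^u_m$ commute with transfers. Indeed, the fixed points of the displayed tuple on $(G/K)^m$ form the set $\prod_i(G/K)^{\im\beta_i}$, and $\beta_iu_{M_i}$ has the same image as $\beta_i$.

\subsection{Transitive tuples}
Let $R$ satisfy (R1) and (R2), and fix a power structure $P$ on $R$. For $M\subseteq\La$ open of index $m$ and $\beta:M\to G$, define
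\[
\Theta_{M,\beta}(x)=P_m(x)(\Ind_M^\La\beta).
\]

\begin{prop}\label{prop:theta}
Each $\Theta_{M,\beta}$ is a ring homomorphism. There is a unique homomorphism $u_M:\La\to M$ such that, for all $G$ and $\beta$, the map $\Theta_{M,\beta}$ factors through the projection
\[
R(G)\lra R(G,\beta u_M).
\]
\end{prop}
\begin{proof}
A transitive tuple is not conjugate into $(G\wr\Sigma_i)\times(G\wr\Sigma_j)$ when $i,j>0$. By (R2), only the two extreme terms of (P4) contribute to $\Theta_{M,\beta}(x+y)$. So $\Theta_{M,\beta}$ is additive, and (P1) makes it a ring homomorphism.

Its target is connected. Hence it factors through exactly one factor of $R(G)$, say the one indexed by $\tau(\beta)\in T(G)$. In particular
\[
\Theta_{M,\beta}(e)=e(\tau(\beta))\in\{0,1\}
\]
for each idempotent $e$. Let $\rho:G\to G'$ be a homomorphism. Applying (P1) to the idempotents of $R(G')$ gives
\[
\tau(\rho\beta)=\rho\,\tau(\beta).
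\]

Let $\beta_k:M\to M/p^kM$ be the projection. The targets are abelian, so the $\tau(\beta_k)$ are homomorphisms $\La\to M/p^kM$. They are compatible as $k$ varies and therefore define a map $u_M:\La\to M$. Every $\beta$ factors through some $\beta_k$, so $\tau(\beta)=\beta u_M$. The maps $\beta_k$ also show that $u_M$ is unique.
\end{proof}

\begin{lemma}\label{lem:onto}
The map $u_M:\La\to M$ is an isomorphism in each of the following cases:
\begin{enumerate}
\item $R=\Cl_h(-,C)$ for a connected $\Q$-algebra $C$;
\item $R=R_t$ with $t>0$, and $P$ is an extension.
\end{enumerate}
\end{lemma}
\begin{proof}
Both groups are free $\Z_p$-modules of rank $h$, so it is enough to prove surjectivity. If it fails, then there is a non-zero map $\beta:M\to\Z/p$ with $\beta u_M=0$. Let $m$ be the index of $M$.

In the first case, regard $\beta$ as a map to $\Sigma_p$ and put $y=P_p(2)\in R(\Sigma_p)$. By (P2), the value of $y$ at the trivial tuple is $2^p$. Proposition \ref{prop:theta} then gives $\Theta_{M,\beta}(y)=2^p$. On the other hand, the image of $\Ind_M^\La\beta$ in $\Sigma_{pm}$ is transitive, with stabilizer $\ker\beta$. By (P3), $\Theta_{M,\beta}(y)$ is the value of $P_{pm}(2)$ at this transitive tuple. That value is $2$ by Proposition \ref{prop:theta}. This is a contradiction.

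In the second case, let $I_t=(p,v_1,\ldots,v_{t-1})\subset E^0$. Choose a map $s$ from $C_t$ to a field $\kappa$ with $s(I_t)=0$. Let
\[
\theta:R_t(\Z/p)\lra\kappa
\]
be $\Theta_{M,\beta}$ followed by restriction to the base point and then by $s$. Let $x\in E^0(B\Z/p)$ be the Euler class of the standard character $L$. We calculate $\theta(x)$ in two ways.

The power operation takes a Thom class of $L$ to a Thom class of the representation $V=L^{\oplus m}$ of $\Z/p\wr\Sigma_m$. So $P_m(x)$ is a unit multiple of the Euler class of $V$. The restriction of $V$ along $\Ind_M^\La\beta$ is the sum of the characters of $\La$ that extend $\beta$. None of these is trivial, so their Euler classes are units in $C_t$. Hence $\theta(x)\neq0$.

Next, the restriction of $\theta$ to $E^0$ factors as
\[
E^0\overset{P_m}{\lra}E^0(B\Sigma_m)/I_{tr}\lra C_t\overset{s}{\lra}\kappa.
\]
Here $I_{tr}$ is generated by the transfers from proper Young subgroups, and the middle map is a map of $E^0$-algebras. The first map classifies the quotient of the formal group $\G$ of $E$ by the universal subgroup of order $m$ (\cite{Ando}, \cite{Strickland}, \cite{Rezk}). So the $p$-divisible groups $s^*\G$ and $\theta^*\G$ over $\kappa$ are isogenous. The connected part of $s^*\G$ has height $t$, and so the same is true of $\theta^*\G$. Therefore $\theta(I_t)=0$.

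Since $\beta u_M=0$, the map $\theta$ factors through the factor $C_t^0(B\Z/p)$ indexed by the trivial tuple. In this ring $x^{p^t}$ lies in the ideal generated by $I_t$, by Weierstrass preparation over $L_{K(t)}E^0$. Hence $\theta(x)=0$, a contradiction.
\end{proof}

\subsection{The section attached to a power structure}
From now on we view $u_M$ as an endomorphism of $\La$ with image $M$.

\begin{prop}\label{prop:section}
In both cases of Lemma \ref{lem:onto}, the maps $u_M$ form a power section.
\end{prop}
\begin{proof}
Let $M$ and $N$ be open subgroups of indices $i$ and $j$, and put $Q=u_M(N)$. This has index $j$ in $M$. Given $\gamma:Q\to G$, let
\[
\beta=\Ind_Q^M\gamma:M\lra G\wr\Sigma_j.
\]
The image of $\Ind_M^\La\beta$ in $G\wr\Sigma_{ij}$ is $\Ind_Q^\La\gamma$. Since $u_M$ carries the pair $(\La,N)$ isomorphically to $(M,Q)$, we also have
\[
\beta u_M=\Ind_N^\La(\gamma u_M|_N).
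\]
Let $e\in R(G)$ be an idempotent. Then $P_j(e)$ is an idempotent as well. Using (P3) once and Proposition \ref{prop:theta} three times, we find
\begin{align*}
e(\gamma u_Q)&=P_{ij}(e)(\Ind_Q^\La\gamma)=P_i(P_j(e))(\Ind_M^\La\beta)\\
&=P_j(e)(\beta u_M)=e(\gamma u_Mu_N).
\end{align*}
Thus $\gamma u_Q$ and $\gamma u_Mu_N$ are conjugate. Taking $\gamma$ to be the projection $Q\to Q/p^kQ$ for every $k$ gives $u_Q=u_Mu_N$.
\end{proof}

\begin{thm}\label{thm:classify}
The assignment $u\mapsto P^u$ is a bijection from the power sections of rank $n$ to the extensions of the power operations of $E$ to $R_0$.
\end{thm}
\begin{proof}
The assignment is defined by Theorem \ref{thm:BS}. It is injective because the section attached to $P^u$ by Proposition \ref{prop:theta} is $u$.

Let $P$ be an extension and let $u$ be its power section. By Proposition \ref{prop:theta},
\[
\Theta_{M,\beta}(f)=\psi_M(f(\beta u_M))
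\]
for a ring endomorphism $\psi_M$ of $C_0$. Naturality along $G\to1$ shows that $\psi_M$ does not depend on $G$ or $\beta$.

Both $P$ and $P^u$ restrict to the power operations of $E$, and every tuple has the form $\beta u_M$. Hence $\psi_M$ and $(u_M)_*$ agree on all values of characters of classes in $E$-theory. The ring $C_0$ is a localization of the subring formed by these values, so $\psi_M=(u_M)_*$. Thus $P$ and $P^u$ agree at transitive tuples. By (P2) they agree at all tuples.
\end{proof}

\section{Groups Acting on Lattices}
We convert power sections into discrete groups and then decide, as far as we can, when such groups exist.

\subsection{Recollections}
The vertices of the building of $\PGL_h(\Q_p)$ are the homothety classes of lattices in $\Q_p^h$. The building has dimension $h-1$. The following is part of the main result of \cite{MSG}.

\begin{thm}\label{thm:MSG} (Mohammadi--Salehi Golsefidy)
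If $h\geq9$, then no discrete subgroup of $\PGL_h(\Q_p)$ acts transitively on the vertices of the building.
\end{thm}

Let $h\geq3$ and let $\bar\Gamma\subset\PGL_h(\Q_p)$ be discrete and cocompact. Margulis's arithmeticity theorem (Chapter IX of \cite{Margulis}) provides a number field $k$, a place $v$ with $k_v\cong\Q_p$, and a $k$-form $\mathbf G$ of $\PGL_h$. The form is split at $v$ and compact at every archimedean place, and $\bar\Gamma$ is commensurable with a $\{v\}$-arithmetic subgroup of $\mathbf G(k)$.

Compactness forces $k$ to be totally real. It also forces $\mathbf G$ to be an outer form that becomes inner over a totally imaginary quadratic extension $\ell$ of $k$. Since $\mathbf G$ is split at $v$, the place $v$ splits in $\ell$. We say that $\bar\Gamma$ is \emph{attached} to $\ell/k$.

Write $d=[k:\Q]$. Let $D_k$ and $D_\ell$ be the absolute values of the discriminants, let $D_{\ell/k}=D_\ell/D_k^2$, and let $\mathrm{cl}(\ell)$ be the class number. Put
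\[
a_h=\frac1{h^2}\prod_{i=1}^{h-1}\frac{i!}{(2\pi)^{i+1}}
\qquad\text{and}\qquad
e_h(p)=\frac{p^{(h-1)(h+2)/2}}{(p-1)^{h-1}}.
\]
Normalize Haar measure so that the stabilizer of a chamber has volume one.

\begin{thm}\label{thm:BP} (Borel--Prasad)
There is a constant $c_h>0$, depending only on $h$, such that every $\bar\Gamma$ attached to $\ell/k$ satisfies
\[
\mathrm{vol}(\PGL_h(\Q_p)/\bar\Gamma)\ \geq\ c_h\,\frac{D_k^{(h^2-1)/2}\,D_{\ell/k}^{3/2}\,a_h^d}{\mathrm{cl}(\ell)}\;e_h(p).
\]
Moreover, $\mathrm{cl}(\ell)\leq100\,(\pi/12)^{2d}D_\ell$.
\end{thm}

The first inequality is the lower bound for covolumes in Section 7 of \cite{BP}, specialized to outer forms of type $A_{h-1}$. That bound is Prasad's volume formula \cite{Prasad} divided by an estimate for the index of a principal arithmetic subgroup in its normalizer. We have omitted the local factors away from $v$, which are at least one by Appendix C of \cite{BP}, and replaced the exponent of $D_{\ell/k}$ by the lower bound $3/2$. We have kept the local factor at $v$, which is $e_h(p)/h$. The class number estimate is from Section 6 of \cite{BP}.

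We also use Odlyzko's unconditional bound \cite{Odlyzko}: totally real fields of sufficiently large degree $d$ satisfy $D_k\geq60^d$.

\subsection{From sections to groups}
A power section only concerns the sublattices of $\La$. It is not obvious that the group it generates is discrete.

\begin{prop}\label{prop:garside}
Sending a power section to the subgroup of $\GL_h(\Q_p)$ that it generates is a bijection from power sections to complements. The image of a complement in $\PGL_h(\Q_p)$ is discrete and acts transitively on the vertices of the building.
\end{prop}
\begin{proof}
Let $\cM$ be the set of maps $u_M$ in a power section. It is a monoid, since $u_\La$ is an invertible idempotent. An element of $\cM$ is determined by its image. If $u,w\in\cM$ and $w\La\subseteq u\La$, then $u^{-1}w\in\cM$: it is $u_N$ for $N=u^{-1}w\La$.

Put
\[
\Delta=u_{p\La}\qquad\text{and}\qquad\cS=\{u_M\mid p\La\subseteq M\}.
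\]
Every proper open subgroup lies in a subgroup of index $p$. By induction on the index, the finite set $\cS$ generates $\cM$.

For $s\in\cS$, the element $\partial s=s^{-1}\Delta$ lies in $\cM$. Its image $s^{-1}(p\La)$ contains $p\La$, so $\partial s\in\cS$. The map $\partial:\cS\to\cS$ is injective and hence bijective, and
\[
\partial^2s=\Delta^{-1}s\Delta.
\]
So conjugation by $\Delta$ permutes $\cS$. It follows that $\Delta$ normalizes $\cM$ and that $\Delta^r$ centralizes $\cM$ for some $r\geq1$.

Since $s^{-1}=(\partial s)\Delta^{-1}$, the group generated by $\cM$ is
\[
\Gamma=\bigcup_{k\geq0}\cM\Delta^{-k}.
\]
We have $u\Delta^{-k}\La=p^{-k}u\La$, so $\Gamma$ acts transitively on lattices. If $u\Delta^{-k}$ fixes $\La$, then $u$ and $\Delta^k$ have the same image and are therefore equal. Thus $\Gamma$ is a complement.

Conversely, let $\Gamma$ be a complement and let $u_M$ be its unique element that carries $\La$ to $M$. These elements form a power section. The group they generate is a complement contained in $\Gamma$, so it equals $\Gamma$. The two constructions are therefore inverse.

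Finally, $p^{-r}\Delta^r$ fixes $\La$ and commutes with $\Gamma$. So it fixes every lattice, and hence it is a scalar. The stabilizer in $\Gamma$ of the homothety class of $\La$ is generated by $\Delta$, and thus has finite image in $\PGL_h(\Q_p)$. Vertex stabilizers are open, so the image of $\Gamma$ is discrete.
\end{proof}

Proposition \ref{prop:section}, Theorem \ref{thm:classify}, and Proposition \ref{prop:garside} together prove the first theorem of the introduction.

\subsection{Examples}
In rank one we may take $\Gamma=p^\Z$. In rank two, choose for each of the $p+1$ subgroups $M$ of index $p$ a matrix $s_M$ with image $M$ and $s_M^2=p$. These matrices invert the edges at one vertex of the tree, so the words in them with no letter repeated consecutively reach each vertex exactly once. Hence they generate a complement. These are the cases treated in \cite{BS}.

\begin{example}\label{ex:two}
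Let $h=3$ and $p=2$. There is a subgroup of $\PGL_3(\Q_2)$ that acts simply transitively on the vertices (\cite{Mumford}, \cite{CMSZ}). Let $\Gamma$ consist of the matrices in its preimage whose determinant lies in $2^\Z$. The matrices in the preimage that carry $\La$ to a given lattice form a coset of $\Z_2^\times$. Cubing is a bijection on $\Z_2^\times$, so exactly one of them lies in $\Gamma$. Thus $\Gamma$ is a complement.
\end{example}

The remaining examples come from unitary groups. Let $\cO$ be $\Z[i]$ with $h\leq3$, or $\Z[\omega]$ with $h\leq4$, where $\omega$ is a primitive cube root of unity. Suppose that $p$ splits in $\cO$ as $\mathfrak p\bar{\mathfrak p}$, and put
\[
U=\{g\in\GL_h(\cO[1/p])\mid g^*g=1\}.
\]
Completion at $\mathfrak p$ embeds $U$ in $\GL_h(\Q_p)$.

\begin{lemma}\label{lem:unitary}
The group $U$ acts transitively on the lattices in $\Q_p^h$. The stabilizer of $\La$ is the monomial group $A=\cO^\times\wr\Sigma_h$.
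\end{lemma}
\begin{proof}
We first recall why a positive definite unimodular Hermitian $\cO$-lattice of rank $h$ is isometric to $\cO^h$. Its underlying Euclidean lattice has rank $2h$ and determinant $1$ or $(3/4)^h$, according as $\cO$ is $\Z[i]$ or $\Z[\omega]$. Hermite's constants are less than $2$ in dimensions $2$, $4$, and $6$, and equal to $2$ in dimension $8$. In both cases the minimal norm is therefore less than $2$. Norms are integers, so there is a vector of norm one. It splits off, and we conclude by induction.

Now let $M$ be a lattice in $\Q_p^h$. Let $L$ be the $\cO$-lattice whose completion is $M$ at $\mathfrak p$, is the dual of $M$ at $\bar{\mathfrak p}$, and agrees with that of $\cO^h$ elsewhere. Then $L$ is unimodular, so $L=g\cO^h$ for a unitary matrix $g$. This matrix lies in $U$ and carries $\La$ to $M$. An element of $U$ that fixes $\La$ also fixes its dual, and so it preserves $\cO^h$. Such a matrix is monomial.
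\end{proof}

It remains to find a subgroup $\Gamma\subset U$ with $\Gamma A=U$ and $\Gamma\cap A=1$.

\begin{example}\label{ex:gauss}
Let $h=3$, $p\equiv1\pmod4$, and $\cO=\Z[i]$. Put $\varpi=1+i$. Modulo $\varpi$, an element of $U$ is an orthogonal $3\times3$ matrix over $\F_2$, and all such matrices are permutation matrices. So $U=U_1\rtimes\Sigma_3$, where $U_1$ consists of the elements $g=1+\varpi X$ with $X$ integral at $\varpi$.

For such an element, orthogonality of the columns gives $X_{jk}\equiv X_{kj}\pmod\varpi$. The norm of the unit $g_{jj}$ is $1$ modulo $4$, so the equation
\[
|g_{jj}|^2+2\sum_{k\neq j}|X_{jk}|^2=1
\]
shows that the two off-diagonal entries in each row of $X$ are congruent modulo $\varpi$. Hence all six off-diagonal entries are congruent. If $g'=1+\varpi Y$ is another element of $U_1$, then
\[
(gg')_{jj}=g_{jj}g'_{jj}+\varpi^2\sum_{k\neq j}X_{jk}Y_{kj}\equiv g_{jj}g'_{jj}\pmod{\varpi^3}.
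\]
The map $\cO^\times\to(\cO/\varpi^3)^\times$ is bijective. So taking diagonal entries modulo $\varpi^3$ defines a homomorphism $U_1\to(\cO^\times)^3$ that is the identity on $A\cap U_1$. Its kernel is a complement.
\end{example}

\begin{example}\label{ex:eisenstein}
Let $h=3$ or $4$, $p\equiv1\pmod3$, and $\cO=\Z[\omega]$. We have $\cO/3=\F_3[\vartheta]/(\vartheta^2)$, where $\vartheta=\sqrt{-3}$ and $\bar\vartheta=-\vartheta$. Let $V=\F_3^h$ with its standard quadratic form. The unitary group over $\cO/3$ is
\[
\bar U=S\rtimes O(V),
\]
where $S$ is the space of symmetric matrices over $\F_3$ and $X\in S$ stands for $1+\vartheta X$. The map $\cO^\times\to(\cO/3)^\times$ is bijective. So $A$ maps isomorphically onto $D\rtimes B$, where $D\subset S$ consists of the diagonal matrices and $B$ is the group of signed permutation matrices.

It is enough to find a subgroup $H\subset\bar U$ with $|H|\,|A|=|\bar U|$ that meets $D\rtimes B$ trivially. The preimage of $H$ in $U$ is then a complement.

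When $h=3$, the only vectors of norm one are the signed basis vectors, so $O(V)=B$. We take $H$ to be the symmetric matrices with zero diagonal.

When $h=4$, identify $V$ with $M_2(\F_3)$, equipped with the determinant, by means of the orthonormal basis
\[
\begin{pmatrix}1&0\\0&1\end{pmatrix},\quad
\begin{pmatrix}0&-1\\1&0\end{pmatrix},\quad
\begin{pmatrix}1&1\\1&-1\end{pmatrix},\quad
\begin{pmatrix}-1&1\\1&1\end{pmatrix}.
\]
These matrices and their negatives form the quaternion subgroup $Q_8\subset\SL_2(\F_3)$. The vectors of norm one orthogonal to the identity are the six elements of order four. So, up to signs and order, the orthonormal bases of $V$ are the three cosets of $Q_8$. Left multiplication by $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ is an isometry $\sigma$ of order three that permutes these cosets cyclically. Therefore $B$ has index three in $O(V)$ and $\langle\sigma\rangle\cap B=1$.

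Let $(c,d)$ be the bottom row of a matrix. The quadratic forms $c^2$, $cd$, $d^2$, and $\det$ are fixed by $\sigma$. Their values on our basis are
\[
(0,1,1,1),\qquad(0,0,-1,1),\qquad(1,0,1,1),\qquad(1,1,1,1),
\]
and these vectors are linearly independent. A quadratic form with Gram matrix $F$ defines the functional $X\mapsto\tr(FX)$ on $S$. The restriction of this functional to $D$ records the values of the form on the basis. So the common kernel $S_0$ of our four functionals is stable under $\sigma$, and $S=S_0\oplus D$. We take $H=S_0\rtimes\langle\sigma\rangle$.
\end{example}

\subsection{The obstruction}
The factor $e_h(p)$ in Theorem \ref{thm:BP} is larger than the volume of a vertex stabilizer. This makes the following finiteness statement uniform in the prime.

\begin{lemma}\label{lem:finite}
Fix $h\geq3$. There is a finite set of extensions $\ell/k$, independent of $p$, such that every discrete vertex-transitive subgroup of $\PGL_h(\Q_p)$ is attached to one of them.
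\end{lemma}
\begin{proof}
Such a subgroup is cocompact, and its covolume is at most the volume of the stabilizer of a vertex. That volume is at most the number of chambers containing the vertex, which is
\[
\prod_{i=2}^h\frac{p^i-1}{p-1}<e_h(p).
\]
Put $b_h=(12/\pi)^2a_h$. Cancelling $e_h(p)$ in Theorem \ref{thm:BP} and using $D_\ell=D_k^2D_{\ell/k}$, we obtain
\[
D_k^{(h^2-5)/2}\,D_{\ell/k}^{1/2}\,b_h^d\ \leq\ 100/c_h.
\]
The prime $p$ does not appear in this inequality.

The number $60^{(h^2-5)/2}b_h$ exceeds $1.19$ when $h=3$. Replacing $h$ by $h+1$ multiplies it by
\[
60^{h+1/2}\,\frac{h!}{(2\pi)^{h+1}}\Big(\frac h{h+1}\Big)^2>1.
\]
So Odlyzko's bound shows that $d$ is bounded. The inequality then bounds $D_k$ and $D_{\ell/k}$, and hence $D_\ell$. By Hermite's theorem only finitely many fields remain.
\end{proof}

\begin{thm}\label{thm:main}
There is no power section of rank $h\geq9$. For each $h\geq3$, there is a set of primes of positive density at which there is no power section of rank $h$. Power sections of rank $3$ exist for all $p\neq3$ with $p\not\equiv-1\pmod{12}$, and power sections of rank $4$ exist for all $p\equiv1\pmod3$.
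\end{thm}
\begin{proof}
By Proposition \ref{prop:garside}, a power section gives a discrete vertex-transitive subgroup of $\PGL_h(\Q_p)$. The first claim now follows from Theorem \ref{thm:MSG}.

For the second, let $\Omega$ be the Galois closure of the compositum of $\Q(i)$ and the fields $\ell$ in Lemma \ref{lem:finite}. This is a CM field, so complex conjugation is a central element of its Galois group. By Chebotarev's theorem, the unramified primes $p$ whose Frobenius is complex conjugation have density $1/[\Omega:\Q]$.

Let $p$ be such a prime. Complex conjugation fixes each field $k$ of the lemma and acts non-trivially on $\ell$. So every place of $k$ above $p$ is inert in $\ell$. But a subgroup of $\PGL_h(\Q_p)$ attached to $\ell/k$ requires a place above $p$ that splits in $\ell$. Hence there is no discrete vertex-transitive subgroup, and no power section.

The last claim follows from Proposition \ref{prop:garside} and Examples \ref{ex:two}, \ref{ex:gauss}, and \ref{ex:eisenstein}.
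\end{proof}

\begin{cor}
If $n-t\geq9$, then the power operations of $E$ do not extend to $C_t\otimes_{E^0}E^0(B-)$ at any prime. If $n-t\geq3$, then they fail to extend at a set of primes of positive density.
\end{cor}
\begin{proof}
Combine Proposition \ref{prop:section} with Theorem \ref{thm:main}.
\end{proof}

\begin{cor}
Let $h\geq9$ and let $C$ be a connected $\Q$-algebra. There is no ultra-commutative ring spectrum $X$ with isomorphisms of rings
\[
\pi_0^G(X)\cong\Cl_h(G,C)
\]
that are natural for homomorphisms of finite groups.
\end{cor}
\begin{proof}
The rings $\pi_0^G(X)$ carry a power structure (Section 5.1 of \cite{Schwede}). They would satisfy (R1), and hence (R2). The proofs of Lemma \ref{lem:onto}(1) and Proposition \ref{prop:section} use no other property of the transfers. They would produce a power section of rank $h$, contradicting Theorem \ref{thm:main}.
\end{proof}

\begin{remark}
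The subring $\Q\otimes E^0(BG)\subseteq R_0(G)$ consists of the class functions invariant under $\GL_n(\Z_p)$. On this subring the operations $P^u_m$ do not depend on $u$, and they form a power structure at every height \cite{BS}. The obstruction arises only in passing to all class functions.
\end{remark}

\begin{remark}
Theorem \ref{thm:MSG} is special to characteristic zero. Cartwright and Steger \cite{CS} constructed subgroups of $\PGL_h(\F_q(\!(z)\!))$ acting simply transitively on the vertices for every $h$ and $q$.
\end{remark}

\begin{remark}
For $5\leq h\leq8$, the maximal discrete vertex-transitive subgroups are listed in \cite{MSG}. By Proposition \ref{prop:garside}, the image of any complement of one of these ranks lies in a group on that list.
\end{remark}

\begin{thebibliography}{99}
\bibitem{Ando} M.~Ando. Isogenies of formal group laws and power operations in the cohomology theories $E_n$. \emph{Duke Math. J.} 79 (1995).
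\bibitem{BEFMP} C.~Ballantine, S.~Evra, B.~Feigon, K.~Maurischat, and O.~Parzanchevski. Ramanujan bigraphs. Preprint, 2023.
\bibitem{BS} T.~Barthel and N.~Stapleton. The character of the total power operation. \emph{Geom. Topol.} 21 (2017).
\bibitem{BP} A.~Borel and G.~Prasad. Finiteness theorems for discrete subgroups of bounded covolume in semi-simple groups. \emph{Publ. Math. IH\'ES} 69 (1989).
\bibitem{CMSZ} D.~Cartwright, A.~Mantero, T.~Steger, and A.~Zappa. Groups acting simply transitively on the vertices of a building of type $\tilde A_2$, I and II. \emph{Geom. Dedicata} 47 (1993).
\bibitem{CS} D.~Cartwright and T.~Steger. A family of $\tilde A_n$-groups. \emph{Israel J. Math.} 103 (1998).
\bibitem{EP} S.~Evra and O.~Parzanchevski. Ramanujan complexes and golden gates in $PU(3)$. \emph{Geom. Funct. Anal.} 32 (2022).
\bibitem{Ganter} N.~Ganter. Global Mackey functors with operations and $n$-special lambda rings. Preprint, 2013.
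\bibitem{Garside} F.~A. Garside. The braid group and other groups. \emph{Quart. J. Math. Oxford} 20 (1969).
\bibitem{hkr} M.~J. Hopkins, N.~J. Kuhn, and D.~C. Ravenel. Generalized group characters and complex oriented cohomology theories. \emph{J. Amer. Math. Soc.} 13 (2000).
\bibitem{Margulis} G.~A. Margulis. \emph{Discrete subgroups of semisimple Lie groups}. Springer, 1991.
\bibitem{MSG} A.~Mohammadi and A.~Salehi Golsefidy. Discrete subgroups acting transitively on vertices of a Bruhat--Tits building. \emph{Duke Math. J.} 161 (2012).
\bibitem{Mumford} D.~Mumford. An algebraic surface with $K$ ample, $(K^2)=9$, $p_g=q=0$. \emph{Amer. J. Math.} 101 (1979).
\bibitem{Odlyzko} A.~M. Odlyzko. Bounds for discriminants and related estimates for class numbers, regulators and zeros of zeta functions: a survey of recent results. \emph{S\'em. Th\'eor. Nombres Bordeaux} 2 (1990).
\bibitem{Prasad} G.~Prasad. Volumes of $S$-arithmetic quotients of semi-simple groups. \emph{Publ. Math. IH\'ES} 69 (1989).
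\bibitem{Rezk} C.~Rezk. The congruence criterion for power operations in Morava $E$-theory. \emph{Homology Homotopy Appl.} 11 (2009).
\bibitem{Schwede} S.~Schwede. \emph{Global homotopy theory}. Cambridge University Press, 2018.
\bibitem{tgcm} N.~Stapleton. Transchromatic generalized character maps. \emph{Algebr. Geom. Topol.} 13 (2013).
\bibitem{Stapleton} N.~Stapleton. Subgroups of $p$-divisible groups and centralizers in symmetric groups. \emph{Trans. Amer. Math. Soc.} 367 (2015).
\bibitem{Strickland} N.~P. Strickland. Morava $E$-theory of symmetric groups. \emph{Topology} 37 (1998).
\end{thebibliography}

\end{document}
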